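\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremS}{Theorem S}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\zp}{\mathbb Z_+}
\newcommand{\ccc}{\mathfrak c}
\newcommand{\Sep}{\mathfrak S}
\newcommand{\RR}{\mathcal R}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}

\title{On algebraic similarity of operators\\ and uniqueness of the complete norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounded operators on Banach spaces with countable spectrum and without
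eigenvalues, in particular all injective quasinilpotent operators, are
classified up to algebraic similarity. This extends Shkarin's description of
the operators similar to the Volterra operator. An operator with countable
spectrum determines the topology of its space exactly when it has no critical
eigenvalues and no non-zero divisible subspaces. We prove in ZFC that this
criterion fails for general operators, and so does the Johnson--Sinclair
criterion for continuity of intertwining maps. For an explicit operator on the
separable Hilbert space, whether it determines the topology is shown to be
independent of ZFC.
\end{abstract}

\section{Introduction}

Scalars are complex throughout. An \emph{operator} is a bounded linear operator
on a Banach space, while a \emph{linear map} need not be continuous. Operators
$T$ on $X$ and $S$ on $Y$ are \emph{similar} if $GT=SG$ for some linear
bijection $G:X\to Y$, and \emph{topologically similar} if $G$ can be chosen
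bounded. The operator $T$ \emph{determines the topology} of $X$ if every
complete norm on $X$ making $T$ bounded is equivalent to the given one; see
Villena \cite{vi}. Let $V$ be the Volterra operator on $C[0,1]$ and
$\ccc=2^{\aleph_0}$. The main results of Shkarin \cite{sh} are as follows.

\begin{theoremS}
{\rm(a)} An operator $T$ on a space $X$ of algebraic dimension $\ccc$ is similar
to $V$ if and only if it is injective, quasinilpotent and
$\overline{T^mX}=\overline{T^{m+1}X}$ for some $m$.

{\rm(b)} If $T$ is injective, $\bigcap_n\overline{T^nX}=\{0\}$ and
$\overline{T^{n+1}X}$ has finite codimension in $\overline{T^nX}$ for some $n$,
then $T$ determines the topology of $X$.
\end{theoremS}

Part (a) describes one similarity class, and \cite[Problem~2]{sh} asks for a
general classification. We obtain one for all operators with countable spectrum
and no eigenvalues.

A linear subspace $D\subseteq X$ is \emph{divisible} if $(T-\lambda)D=D$ for
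all $\lambda\in\C$. We call a closed subspace $Z$ \emph{densely divisible} if
$\overline{(T-\lambda)Z}=Z$ for all $\lambda\in\C$. A closed invariant subspace
$M$ has \emph{closed finite descent} if $\overline{p(T)M}$ is densely divisible
for some non-zero polynomial $p$. For quasinilpotent $T$ this means that
$\overline{T^mM}=\overline{T^{m+1}M}$ for some $m$. We write $T|M$ and $T/M$ for
the operators induced on $M$ and $X/M$. If $T$ has no eigenvalues, the largest
divisible subspace of $M$ is a vector space over the field $\RR=\C(z)$, with $z$
acting as $T$. Let $\mu(M)$ be its dimension over $\RR$, and put
$$
\kappa_\lambda(M)=\dim_\C M/\bigl(M\cap(T-\lambda)X\bigr),\qquad \lambda\in\C.
$$

\begin{theorem}\label{main}
Let $T$ and $S$ be operators with countable spectra and without eigenvalues on
non-zero Banach spaces $X$ and $Y$. Then $T$ and $S$ are similar if and only if
there are invariant subspaces $M\subseteq X$ and $N\subseteq Y$ of closed finite
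descent such that
\begin{itemize}
\item[{\bf(C1)}] $T/M$ and $S/N$ are topologically similar;
\item[{\bf(C2)}] $\mu(M)=\mu(N)$ and $\kappa_\lambda(M)=\kappa_\lambda(N)$ for
all $\lambda\in\C$.
\end{itemize}
If $X$ and $Y$ have algebraic dimension $\ccc$, for instance if they are
separable, then {\rm(C2)} is equivalent to $\sigma(T|M)=\sigma(S|N)$.
\end{theorem}

The spectrum of the operator on $\{0\}$ is understood to be empty. For
quasinilpotent operators, the equality of the spectra says that $M$ and $N$ are
both zero or both non-zero. This gives the following corollary.

\begin{corollary}\label{quasi}
Two injective quasinilpotent operators $T$ and $S$ on spaces of algebraic
dimension $\ccc$ are similar if and only if either they are topologically
similar, or $T/M$ and $S/N$ are topologically similar for some non-zero
invariant subspaces $M$ and $N$ of closed finite descent.
\end{corollary}

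Theorem~S(a) corresponds to the case of zero quotients; see Section~7.

We turn to part (b). An eigenvalue $\lambda$ of $T$ is \emph{critical} if
$(T-\lambda)X$ has infinite codimension. The next statement follows from the
classical methods of Johnson, Jewell and Sinclair \cite{js,jes,si}, and we claim
no new idea in it. It contains Theorem~S(b), answers \cite[Problem~1]{sh}, and
is needed below.

\begin{proposition}\label{crit}
Let $T$ be an operator on $X$. For the conditions
\begin{itemize}
\item[{\bf(D1)}] $T$ has no critical eigenvalues and no non-zero densely
divisible subspaces;
\item[{\bf(D2)}] $T$ determines the topology of $X$;
\item[{\bf(D3)}] $T$ has no critical eigenvalues and no non-zero divisible
subspaces,
\end{itemize}
we have {\rm(D1)}$\Rightarrow${\rm(D2)}$\Rightarrow${\rm(D3)}. If $\sigma(T)$ is
countable, all three are equivalent.
\end{proposition}

One would like (D2) and (D3) to be equivalent for every operator. This is tied
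to an old question. Let $T$ and $R$ be operators on $X$ and $Y$, with
$\sigma(R)$ countable. By Johnson and Sinclair \cite{js} and Sinclair \cite{si},
all linear maps $G:X\to Y$ with $GT=RG$ are continuous if and only if
\begin{itemize}
\item[{\bf(J1)}] $(T-\lambda)X$ has finite codimension for each eigenvalue
$\lambda$ of $R$, and
\item[{\bf(J2)}] $T$ is algebraic or $R$ has no non-zero divisible subspaces.
\end{itemize}
In many later results, countability is replaced by spectral decomposition
properties; see \cite{ln86,lwz} and \cite[Chapter~5]{ln}. To our knowledge it
has remained open whether (J1) and (J2) always suffice. They do not.

Let $H$ be the Hilbert space of power series $\sum_{n\ge0}x_nz^n$ with
$x_n\in\ell_2$ and $\sum4^n\|x_n\|^2<\infty$, and let $W$ be multiplication by
$z$ on $H$. Thus $W$ is twice the unilateral shift of infinite multiplicity.

\begin{theorem}\label{zfc}
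There are an operator $R$ on $Y=\ell_1(\ccc)$ without eigenvalues and with
$\bigcap_{\lambda\in\C}(R-\lambda)Y=\{0\}$, and a discontinuous linear map
$G:H\to Y$ such that $GW=RG$. In particular, {\rm(J1)} and {\rm(J2)} do not
imply continuity, and $W\oplus R$ satisfies {\rm(D3)} but not {\rm(D2)}.
\end{theorem}

This is a theorem of ZFC. Under the continuum hypothesis (CH) more is true:
condition (D1) is also necessary as soon as $W$ is added as a summand.

\begin{theorem}\label{ch}
Assume {\rm CH}, and let $R$ be an operator with $\|R\|\le1$. Then $W\oplus R$
determines the topology if and only if $R$ has no eigenvalues and no non-zero
densely divisible subspaces.
\end{theorem}

The extra axiom cannot be removed. Let $U$ be the bilateral shift, that is,
multiplication by $z$ on $L_2(\T)$.

\begin{theorem}\label{indep}
The operator $W\oplus U$ on the separable Hilbert space $H\oplus L_2(\T)$
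satisfies {\rm(D3)}. If {\rm ZFC} is consistent, then the statement that
$W\oplus U$ determines the topology is independent of {\rm ZFC}.
\end{theorem}

Section~2 contains auxiliary results. Theorem~\ref{main} is proved in Section~3,
Proposition~\ref{crit} in Section~4, Theorem~\ref{zfc} in Section~5, and
Theorems~\ref{ch} and~\ref{indep} in Section~6. Section~7 contains remarks and
open problems.

\section{Auxiliary results}

\subsection{The separating space}

For a linear map $G:X\to Y$ between Banach spaces, $\Sep(G)$ is the closed
subspace of those $y\in Y$ for which $(0,y)$ lies in the closure of the graph of
$G$. If $B$ is an operator on $Y$, then $BG$ is continuous if and only if
$B\Sep(G)=\{0\}$. We use the stability lemma of Jewell and Sinclair \cite{jes}:
if $T_n$ and $S_n$ are operators with $GT_n=S_nG$, then the sequence
$\overline{S_1\cdots S_n\Sep(G)}$ is eventually constant. See also
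\cite[Section~5.2]{da}.

\begin{lemma}\label{sep}
Let $T$ and $S$ be operators on $X$ and $Y$, and let $G:X\to Y$ be a linear map
with $GT=SG$. Then $N=\Sep(G)$ has closed finite descent. If $G$ is bijective
and $M=\Sep(G^{-1})$, then $G(M)=N$ and $G$ induces a topological similarity of
$T/M$ and $S/N$.
\end{lemma}

\begin{proof}
Clearly $N$ is invariant. If it did not have closed finite descent, we could
choose $\lambda_1,\lambda_2,\dots$ in turn so that the spaces
$\overline{(S-\lambda_1)\cdots(S-\lambda_n)N}$ strictly decrease. This
contradicts the stability lemma.

Let $G$ be bijective and let $\Gamma$ be the closure of its graph. Since
$(x,Gx)\in\Gamma$, we have $(x,y)\in\Gamma$ if and only if $y-Gx\in N$. Taking
$y=0$ gives $G(M)=N$. The graph of the induced bijection $X/M\to Y/N$ is the
closed space $\Gamma/(M\oplus N)$, so this bijection is bounded.
\end{proof}

\subsection{Extension of homomorphisms}

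We need the abstract Mittag-Leffler theorem \cite[Appendix~A.1]{da} in the
following form. If $F_n:Z\to Z$, $n\in\zp$, are continuous maps with dense
ranges on a complete metric space, then the initial terms $y_0$ of the sequences
satisfying $y_n=F_n(y_{n+1})$ for all $n$ are dense in $Z$.

\begin{lemma}\label{ext}
Let $\Lambda$ be a principal ideal domain. Let $Z$ be a Banach space and a
$\Lambda$-module, on which each non-zero element of $\Lambda$ acts as an
operator with dense range. Let $P_0\subseteq P_1$ be $\Lambda$-modules such that
$P_1/P_0$ is torsion-free, countably generated and of rank one. Then every
homomorphism $h:P_0\to Z$ extends to $P_1$.
\end{lemma}

\begin{proof}
The module $P_1/P_0$ embeds in the fraction field of $\Lambda$, so it is the
union of an increasing sequence of non-zero cyclic modules. Hence $P_1$ is an
increasing union of modules $P_0\oplus\Lambda u_n$, and $u_n=a_nu_{n+1}+w_n$
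with $a_n\in\Lambda\setminus\{0\}$ and $w_n\in P_0$. The Mittag-Leffler theorem
provides $y_n\in Z$ with $y_n=a_ny_{n+1}+h(w_n)$. The extensions of $h$ to
$P_0\oplus\Lambda u_n$ given by $u_n\mapsto y_n$ are compatible.
\end{proof}

\subsection{A module of holomorphic functions}\label{holo}

Let $\D$ be the open unit disk and $\OO$ the ring of germs of holomorphic
functions on $\overline\D$. A non-zero element of $\OO$ is a polynomial times a
unit, so $\OO$ is a principal ideal domain. Let $\MM$ be its fraction field, and
let $P$ be the $\OO$-module of germs of $\ell_2$-valued holomorphic functions on
$\overline\D$. Then $H\subseteq P$, and $P$ has cardinality $\ccc$.

For $n\in\zp$ let $f_n$ be the constant function equal to $2^{-n}$ times the
$n$th unit vector. Then $f_n\to0$ in $H$. Extend this sequence to a maximal
$\OO$-linearly independent family $\{f_\alpha\}_{\alpha\in A}$ in $P$, where
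$\zp\subseteq A$. Every $f\in P$ has a unique finite expansion
\begin{equation}\label{expand}
f=\sum_{\alpha\in A}m_\alpha f_\alpha,\qquad m_\alpha\in\MM.
\end{equation}

\begin{lemma}\label{minor}
Let $J\subseteq A$ be countable. Then the vectors $f_\alpha(\lambda)$,
$\alpha\in J$, are linearly independent for all but countably many
$\lambda\in\D$. The module of those $f\in P$ whose expansion involves only
indices from $J$ is countably generated.
\end{lemma}

\begin{proof}
It suffices to treat finite $J$. The coordinate functions of the $f_\alpha$,
$\alpha\in J$, form a matrix of rank $|J|$ over $\MM$. Let
$\Delta\in\OO\setminus\{0\}$ be one of its minors of order $|J|$. The vectors
$f_\alpha(\lambda)$ are independent whenever $\Delta(\lambda)\ne0$. By Cramer's
rule, the module in question is contained in
$\Delta^{-1}\sum_{\alpha\in J}\OO f_\alpha$, so it is finitely generated.
\end{proof}

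\section{Similarity of operators with countable spectrum}

In this section $\Sigma\subseteq\C$ is a non-empty countable compact set
containing the spectra of the operators under consideration, and $\Lambda$ is
the ring of rational functions without poles in $\Sigma$. It is a principal
ideal domain with primes $z-\lambda$, $\lambda\in\Sigma$. List the points of
$\Sigma$ as $\lambda_0,\lambda_1,\dots$, each one infinitely often, and put
$q_n=\prod_{j<n}(z-\lambda_j)$. Then $\RR=\bigcup_nq_n^{-1}\Lambda$.

An operator $T$ turns $X$ into a $\Lambda$-module. This module is torsion-free
if $T$ has no eigenvalues, and similarity is isomorphism of modules. Since
$\C\setminus\Sigma$ is connected, closed invariant subspaces are submodules.

A module $M$ is \emph{cotorsion} if $\Ext^1_\Lambda(F,M)=0$ for every
torsion-free $F$. This property takes the place of the tameness of \cite{sh}.
The class of cotorsion modules is closed under extensions and direct summands,
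and contains every module annihilated by a non-zero element of $\Lambda$. The
structure theorem for flat cotorsion modules \cite{en84} says that the
torsion-free cotorsion $\Lambda$-modules are exactly those isomorphic to
\begin{equation}\label{struct}
D\oplus\prod_{\lambda\in\Sigma}E_\lambda[[z-\lambda]].
\end{equation}
Here $D$ is a vector space over $\RR$, the $E_\lambda$ are vector spaces over
$\C$, and $E[[z-\lambda]]$ denotes formal power series with coefficients in $E$.

\subsection{Subspaces of closed finite descent}

\begin{lemma}\label{cot}
A subspace $M$ of closed finite descent is a cotorsion module.
\end{lemma}

\begin{proof}
Let $Z=\overline{p(T)M}$ be densely divisible. Since $p$ annihilates $M/Z$, it
suffices to show that $Z$ is cotorsion. Let $F\supseteq Z$ be a module with
$F/Z$ torsion-free. By Zorn's lemma there is a maximal pair $(P_0,h)$ such that
$Z\subseteq P_0\subseteq F$, the module $F/P_0$ is torsion-free, and
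$h:P_0\to Z$ is a homomorphism extending the identity of $Z$.

If $P_0\neq F$, choose $P_1\supseteq P_0$ with $P_1/P_0$ of rank one and $F/P_1$
torsion-free. The module $P_1/P_0$ embeds in $\bigcup_nq_n^{-1}\Lambda$, so it
is countably generated. Lemma~\ref{ext} now contradicts maximality. Hence $Z$ is
a direct summand of $F$.
\end{proof}

\begin{lemma}\label{div}
A non-zero densely divisible subspace $Z$ contains a non-zero divisible
subspace. If $T$ has no eigenvalues, then $\mu(Z)\ge\ccc$.
\end{lemma}

\begin{proof}
Consider the Fr\'echet space
$$
L=\{(y_n)\in Z^{\zp}:\ y_n=(T-\lambda_n)y_{n+1}\ \text{for all }n\}.
$$
The rule $q_n^{-1}\mapsto y_n$ identifies $L$ with
$\operatorname{Hom}_\Lambda(\RR,Z)$. So $L$ is a vector space over $\RR$, and
the coordinatewise action of $T$ on $L$ is continuous and has empty spectrum.
The image of $L$ under $(y_n)\mapsto y_0$ is therefore divisible. It is dense in
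$Z$ by the Mittag-Leffler theorem.

If $T$ has no eigenvalues, the map $(y_n)\mapsto y_0$ is injective. By
\cite[Corollary~4.3 and Proposition~4.4]{sh}, a non-zero Fr\'echet space
carrying a continuous linear map with empty spectrum has dimension at least
$\ccc$ over $\RR$.
\end{proof}

\begin{lemma}\label{card}
Suppose that $T$ has no eigenvalues, $\dim X=\ccc$, and $M$ has closed finite
descent. Then $\mu(M)=\ccc$ if $M\ne\{0\}$. Moreover, $\kappa_\lambda(M)=\ccc$
for $\lambda\in\sigma(T|M)$, and $\kappa_\lambda(M)=0$ for all other $\lambda$.
\end{lemma}

\begin{proof}
Let $Z=\overline{p(T)M}$ be densely divisible. If $M\ne\{0\}$, then $Z\ne\{0\}$
and Lemma~\ref{div} applies. If $\lambda\notin\sigma(T|M)$, then
$M=(T-\lambda)M$ and $\kappa_\lambda(M)=0$.

Let $\lambda\in\sigma(T|M)$. We first show that $(T-\lambda)Z\ne Z$. Otherwise
$T-\lambda$ is injective on $M/Z$. It is then bijective on $M/Z$, because $T$ is
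algebraic there. Hence it is bijective on $M$, which is false.

Put $Z_1=\{x\in X:(T-\lambda)x\in Z\}$. This is a closed invariant subspace
containing $Z$, and $(T-\lambda)Z_1=Z\cap(T-\lambda)X$ is dense in $Z$. Suppose
that $(T-\lambda)Z_1=Z$. Then $T-\lambda$ is a topological similarity of $T|Z_1$
and $T|Z$, so $Z_1$ is densely divisible. This gives
$Z_1=\overline{(T-\lambda)Z_1}=Z$ and $(T-\lambda)Z=Z$, a contradiction.

Thus $Z\cap(T-\lambda)X$ is a non-closed operator range in $Z$. Such a subspace
has codimension at least $\ccc$ by \cite[Lemma~4.6]{sh}. Hence
$\kappa_\lambda(M)=\ccc$.
\end{proof}

\subsection{Two algebraic lemmas}

The next two lemmas are a concrete form of Enochs' uniqueness argument for
torsion-free covers \cite{en63}. Call a submodule $M'$ of a torsion-free module
$X'$ \emph{inessential} if $M'$ is of the form \eqref{struct} with $D=\{0\}$,
and $M'\subseteq(z-\lambda)X'$ for all $\lambda\in\Sigma$.

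\begin{lemma}\label{split}
Let $M$ be a cotorsion submodule of a torsion-free module $X$. Then
$X=C\oplus X'$ and $M=C\oplus M'$, where $M'$ is an inessential submodule of
$X'$, and the isomorphism type of $C$ depends only on $\mu(M)$ and the cardinals
$\kappa_\lambda(M)$.
\end{lemma}

\begin{proof}
Write $M$ in the form \eqref{struct}. Then $\dim_\RR D=\mu(M)$ and
$M=E_\lambda\oplus(z-\lambda)M$ as vector spaces. Let $E'_\lambda$ be a
complement of $E_\lambda\cap(z-\lambda)X$ in $E_\lambda$, so that
$\dim E'_\lambda=\kappa_\lambda(M)$. Put
$$
C=D\oplus\prod_{\lambda\in\Sigma}E'_\lambda[[z-\lambda]]\subseteq M.
$$
Since $C=E'_\lambda\oplus(z-\lambda)C$, we have
$C\cap(z-\lambda)X=(z-\lambda)C$ for every $\lambda\in\Sigma$. Hence $X/C$ is
torsion-free. As $C$ is cotorsion, $X=C\oplus X'$ for some submodule $X'$.

Then $M=C\oplus M'$, where $M'=M\cap X'$ is isomorphic to
$\prod_\lambda(E_\lambda/E'_\lambda)[[z-\lambda]]$. Finally,
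$M\subseteq C+(z-\lambda)X=C\oplus(z-\lambda)X'$, so
$M'\subseteq(z-\lambda)X'$.
\end{proof}

\begin{lemma}\label{unique}
If $M'\subseteq X'$ and $N'\subseteq Y'$ are inessential and
$X'/M'\cong Y'/N'$, then $X'\cong Y'$.
\end{lemma}

\begin{proof}
We have $\Ext^1_\Lambda(X',N')=\Ext^1_\Lambda(Y',M')=0$. So the isomorphism of
the quotients and its inverse lift to homomorphisms $F_1:X'\to Y'$ and
$F_2:Y'\to X'$. The homomorphism $K=F_2F_1-I$ maps $X'$ into $M'$. Therefore
$$
K(M')\subseteq K\bigl((z-\lambda)X'\bigr)\subseteq(z-\lambda)M'
\quad\text{for all }\lambda\in\Sigma,
$$
and $K$ is nilpotent on each $M'/q_nM'$. Since $M'$ is the inverse limit of
these quotients, $I+K$ is bijective on $M'$. It also induces the identity on
$X'/M'$. Hence $F_2F_1$ is bijective. By symmetry so is $F_1F_2$, and $F_1$ is
an isomorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $G$ be a similarity of $T$ and $S$. By Lemma~\ref{sep}, the spaces
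$M=\Sep(G^{-1})$ and $N=\Sep(G)$ have closed finite descent and satisfy (C1).
They satisfy (C2) because $G(M)=N$.

Conversely, let $M$ and $N$ satisfy (C1) and (C2), and take
$\Sigma=\sigma(T)\cup\sigma(S)$. By Lemmas~\ref{cot} and~\ref{split},
$X=C_1\oplus X'$ and $Y=C_2\oplus Y'$, and there are inessential submodules
$M'\subseteq X'$ and $N'\subseteq Y'$ with $X'/M'\cong X/M$ and
$Y'/N'\cong Y/N$. Condition (C2) gives $C_1\cong C_2$. Condition (C1) and
Lemma~\ref{unique} give $X'\cong Y'$. Hence $T$ and $S$ are similar.

The last assertion of the theorem follows from Lemma~\ref{card}. \qed

\section{Proof of Proposition~\ref{crit}}

Assume (D1). Let $X_1$ be $X$ with another complete norm making $T$ bounded, and
let $G:X_1\to X$ be the identity. By Lemma~\ref{sep} and (D1),
$p(T)\Sep(G)=\{0\}$ for some non-zero polynomial $p$. If $p$ has the least
possible degree, all its roots are eigenvalues of $T$. They are not critical, so
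$p(T)X_1$ has finite codimension. Thus $p(T)X_1$ is closed, and $p(T)$ maps
$X_1$ openly onto it. Since $Gp(T)=p(T)G$ is continuous, $G$ is continuous on
$p(T)X_1$, and hence on $X_1$. This proves (D2).

If $G$ is a discontinuous linear bijection of $X$ commuting with $T$, then the
norm $x\mapsto\|Gx\|$ shows that (D2) fails. We find such a $G$ whenever (D3)
fails.

If $\lambda$ is a critical eigenvalue with eigenvector $x_0$, take a
discontinuous linear functional $\ell$ vanishing on $(T-\lambda)X+\C x_0$, and
put $Gx=x+\ell(x)x_0$.

If $D\ne\{0\}$ is divisible, it is an injective $\C[z]$-module. So there is a
linear projection $Q$ of $X$ onto $D$ commuting with $T$. The space $D$ is not
closed, since otherwise $T-\lambda$ would fail to be surjective on $D$ for
$\lambda$ in the boundary of $\sigma(T|D)$. Hence $Q$ is discontinuous, and we
take $G=I+Q$.

Finally, if $\sigma(T)$ is countable, (D3) implies (D1) by Lemma~\ref{div}. \qed

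\section{A discontinuous intertwining map}

We use the notation of Section~\ref{holo}. The map $G$ will send $f\in P$ to the
vector $(m_\alpha)$ of coefficients in \eqref{expand}, split into its principal
parts and its regular part. The space $Y$ has to admit all principal parts that
occur in this way. At each point it will exclude a further family of principal
parts, and these exclusions will rule out divisible vectors.

For a scalar or vector series $\psi(z)=\sum_{k\ge1}c_k(z-\zeta)^{-k}$, write
$$
\res\psi=c_1,\qquad [\psi]=\sum_{k\ge1}(k!)^3\|c_k\|.
$$
If $[\psi]<\infty$, the series converges for all $z\ne\zeta$.

\subsection{A uniqueness lemma}

We use Wiman's theorem \cite[Chapter~3]{bo}: a non-constant entire function $F$
of order less than $1/2$ satisfies
$\limsup_{r\to\infty}\min_{|w|=r}|F(w)|=\infty$.

\begin{lemma}\label{wiman}
Let $\Omega\subseteq\D$ be countable and let $g$ be holomorphic in $\D$. For
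$\zeta\in\Omega$ let $\psi_\zeta(z)=\sum_{k\ge1}c_{\zeta,k}(z-\zeta)^{-k}$ be
scalar series with $\sum_\zeta[\psi_\zeta]<\infty$. Suppose that
$\sum_\zeta|\psi_\zeta(\lambda)|<\infty$ for every
$\lambda\in\D\setminus\Omega$, and that
$g(\lambda)+\sum_\zeta\psi_\zeta(\lambda)=0$ on a subset of $\D\setminus\Omega$
which is dense in $\D$. Then $g=0$ and $\psi_\zeta=0$ for all $\zeta$.
\end{lemma}

\begin{proof}
It suffices to show that $\Omega_0=\{\zeta:\psi_\zeta\ne0\}$ is empty. Suppose
not, and let $F$ be the closure of $\Omega_0$ in $\D$. The series
$\sum\psi_\zeta$ converges locally uniformly on $\D\setminus F$, so
$g+\sum\psi_\zeta=0$ there.

We claim that some $\zeta_0\in\Omega_0$ is the centre of arbitrarily small
circles disjoint from $F$. This is clear if $F$ has an isolated point. Otherwise
consider the relatively closed sets
$$
F_n=F\setminus\bigcup_{\zeta\in\Omega_0}
\{\lambda\ne\zeta:|\psi_\zeta(\lambda)|>n\}.
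$$
They cover $F\setminus\Omega$. By Baire's theorem, some $F_n$ contains a
neighbourhood in $F$ of a point $\zeta_0\in\Omega_0$. Now $\psi_{\zeta_0}$ is a
non-constant entire function of $1/(z-\zeta_0)$ of order at most $1/3$. By
Wiman's theorem, $|\psi_{\zeta_0}|>n$ on some circles $|z-\zeta_0|=r_j$ with
$r_j\to0$. For large $j$ these circles miss $F$, which proves the claim.

Fix $k\ge1$ and integrate $(z-\zeta_0)^{k-1}(g+\sum\psi_\zeta)$ over such a
circle of radius $r$. The residue of $(z-\zeta_0)^{k-1}\psi_\zeta$ at $\zeta$
has modulus at most $3^{k-1}[\psi_\zeta]$, so
$$
|c_{\zeta_0,k}|\le3^{k-1}\sum_{0<|\zeta-\zeta_0|<r}[\psi_\zeta].
$$
Letting $r\to0$ gives $\psi_{\zeta_0}=0$, a contradiction.
\end{proof}

\subsection{The construction}

There are $\ccc$ countable subsets $J$ of $A$. Fix a bijection $J\mapsto L_J$
from them onto the cosets of $\mathbb Q$ in $\mathbb R$. If $\zeta\in\D$ and
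$\operatorname{Re}\zeta\in L_J$, put $J_\zeta=J$ when the vectors
$f_\alpha(\zeta)$, $\alpha\in J$, are linearly independent, and
$J_\zeta=\varnothing$ otherwise. By Lemma~\ref{minor}, for each countable
$J\subseteq A$,
\begin{equation}\label{dense}
\{\zeta:J_\zeta=J\}\ \text{meets every open disk in $\D$ in an uncountable set.}
\end{equation}

Let $e_\alpha$ be the unit vectors of $\ell_1(A)$, and fix $\zeta\in\D$. For
$B\subseteq A$ let $\PP_\zeta(B)$ be the linear span of the functions
$e_\alpha(z-\zeta)^{-k}$ with $\alpha\in B$ and $k\ge1$. It is a divisible
$\C[z]$-module, with $z$ acting by $\psi\mapsto z\psi-\res\psi$. Let
$\Pi_\zeta\subseteq\PP_\zeta(A)$ be the submodule consisting of the principal
parts at $\zeta$ of the functions
$$
m_f=\sum_\alpha m_\alpha e_\alpha,\qquad f\in P,
$$
where the $m_\alpha$ are given by \eqref{expand}. Then
$$
\Pi_\zeta\cap\PP_\zeta(J_\zeta)=\{0\}.
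$$
Indeed, suppose that the principal part of $m_f$ lies in $\PP_\zeta(J_\zeta)$
and has order $k\ge1$, with leading coefficient $c\neq0$. Multiplying
\eqref{expand} by $(z-\zeta)^k$ and evaluating at $\zeta$ gives
$\sum_{\alpha\in J_\zeta}c(\alpha)f_\alpha(\zeta)=0$. This contradicts the
choice of $J_\zeta$.

The module $\PP_\zeta(J_\zeta)$ is divisible, hence injective. So there is a
submodule $\Gamma_\zeta\supseteq\Pi_\zeta$ such that
$$
\PP_\zeta(A)=\PP_\zeta(J_\zeta)\oplus\Gamma_\zeta.
$$
For $\alpha\notin J_\zeta$ and $k\ge1$, let $b_{\alpha,k}$ be the component of
$e_\alpha(z-\zeta)^{-k}$ in $\Gamma_\zeta$. These elements form a linear basis
of $\Gamma_\zeta$. The module action of $z-\zeta$ sends $b_{\alpha,k}$ to
$b_{\alpha,k-1}$, where $b_{\alpha,0}=0$. Since this action shifts the
coefficients of a principal part down, $[b_{\alpha,k-1}]\le[b_{\alpha,k}]$.

Let $Y_\zeta$ be the weighted $\ell_1$-space of all sums
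$$
\psi=\sum_{\alpha\notin J_\zeta,\ k\ge1}a_{\alpha,k}b_{\alpha,k},\qquad
\|\psi\|=\sum|a_{\alpha,k}|\,[b_{\alpha,k}]<\infty.
$$
Each such $\psi$ defines a series $\sum_kc_k(z-\zeta)^{-k}$ with
$c_k\in\ell_1(A)$ and $[\psi]\le\|\psi\|$. We have $c_k(\alpha)=a_{\alpha,k}$
for $\alpha\notin J_\zeta$. Thus $\psi$ may be identified with this series, and
\begin{equation}\label{star}
\text{if $\psi\in Y_\zeta$ and all $c_k$ are supported in $J_\zeta$, then
$\psi=0$.}
\end{equation}
The map $\psi\mapsto z\psi-\res\psi$ has norm at most $2$ on $Y_\zeta$, and
$\|\res\psi\|\le\|\psi\|$.

Let $Y_*$ be the space of power series $g=\sum_{n\ge0}a_nz^n$ with
$a_n\in\ell_1(A)$ and $\|g\|=\sum e^{-\sqrt n}\|a_n\|<\infty$. Its elements are
holomorphic in $\D$, and multiplication by $z$ is a contraction on it. Let $Y$
be the $\ell_1$-sum of $Y_*$ and all the $Y_\zeta$, $\zeta\in\D$. It is
isometric to $\ell_1(\ccc)$. Define a bounded operator on $Y$ by
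$$
R\bigl(g,(\psi_\zeta)\bigr)=
\Bigl(zg+\sum_\zeta\res\psi_\zeta,\ (z\psi_\zeta-\res\psi_\zeta)\Bigr).
$$

\subsection{Proof of Theorem~\ref{zfc}}

\emph{The map $G$.} For $f\in P$ write $m_f=g+\sum_\zeta\psi_\zeta$, where the
$\psi_\zeta\in\Pi_\zeta\subseteq Y_\zeta$ are the principal parts of $m_f$ at
its finitely many poles in $\D$. The function $g$ takes values in a
finite-dimensional space, is holomorphic in $\D$, and is meromorphic near
$\overline\D$. Its Taylor coefficients therefore grow at most polynomially, so
$g\in Y_*$. Put $Gf=(g,(\psi_\zeta))$.

The map $G$ is linear, and $m_{zf}=zm_f$ gives $G(zf)=RGf$. Its restriction to
$H$ is discontinuous, since $f_n\to0$ in $H$ while $\|Gf_n\|=\|e_n\|=1$.

\smallskip
\emph{The equation $(R-\lambda)u=y$.} For $u=(h,(\chi_\zeta))$ and
$y=(g,(\psi_\zeta))$, this equation reads
\begin{equation}\label{eq}
(z-\lambda)\chi_\zeta-\res\chi_\zeta=\psi_\zeta\quad(\zeta\in\D),\qquad
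(z-\lambda)h+\sum_\zeta\res\chi_\zeta=g.
\end{equation}
Evaluating the first identity at $z=\lambda$, we get
\begin{equation}\label{res}
\res\chi_\zeta=-\psi_\zeta(\lambda)\quad\text{for }\zeta\ne\lambda.
\end{equation}
If $\lambda\in\D$ and $\psi_\lambda=0$, then $\chi_\lambda=c/(z-\lambda)$ for
some $c\in\ell_1(A)$. Evaluating the second identity at $\lambda$ then gives
\begin{equation}\label{value}
c=g(\lambda)+\sum_{\zeta\neq\lambda}\psi_\zeta(\lambda),
\quad\text{and}\quad
\sum_{\zeta\ne\lambda}\|\psi_\zeta(\lambda)\|\le\|u\|<\infty.
\end{equation}

\smallskip
\emph{There are no eigenvalues.} Let $y=0$. By \eqref{eq} and \eqref{res},
$\chi_\zeta=0$ for $\zeta\ne\lambda$. If $\lambda\in\D$, then $\chi_\lambda=0$
as well, by \eqref{value}. Hence $(z-\lambda)h=0$, and $u=0$.

\smallskip
\emph{The ranges have zero intersection.} Let $y=(g,(\psi_\zeta))$ belong to
$(R-\lambda)Y$ for all $\lambda\in\D$. The set
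$\Omega=\{\zeta:\psi_\zeta\ne0\}$ is countable, and all coefficients of $g$ and
of the $\psi_\zeta$ are supported in one countable set $J\subseteq A$.

For every $\lambda\in\D\setminus\Omega$, formula \eqref{value} applies, and the
vector $c$ in it is supported in $J$. If in addition $J_\lambda=J$, then $c=0$
by \eqref{star}, because $c/(z-\lambda)\in Y_\lambda$. By \eqref{dense}, such
$\lambda$ are dense in $\D$. Lemma~\ref{wiman}, applied to each coordinate
$\alpha\in A$, gives $y=0$.

\smallskip
\emph{The operator $W\oplus R$.} The operator $W$ has no eigenvalues, and
$\bigcap_nW^nH=\{0\}$. The coordinate projections of a divisible subspace are
divisible, so $W\oplus R$ satisfies (D3). On the other hand,
$(x,y)\mapsto(x,y+Gx)$ is a discontinuous linear bijection of $H\oplus Y$
commuting with $W\oplus R$. Hence (D2) fails. \qed

\section{The role of the continuum hypothesis}

\subsection{Proof of Theorem~\ref{ch}}

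Let $R$ act on $Y$. The spaces $W^nH$ are closed and have zero intersection, so
every densely divisible subspace for $W\oplus R$ lies in $\{0\}\oplus Y$. The
`if' part therefore follows from Proposition~\ref{crit}.

An eigenvalue $\lambda$ of $R$ satisfies $|\lambda|\le1$. It is critical for
$W\oplus R$, since all functions in $(W-\lambda)H$ vanish at $\lambda$. By
Proposition~\ref{crit}, it remains to treat the case where $R$ has a densely
divisible subspace $Z\ne\{0\}$. As in Section~5, it suffices to find a
discontinuous linear map $G:H\to Z$ with $GW=RG$. The induction below rests, like
Erd\H os' solution of Wetzel's problem \cite{er}, on CH and the countability of
zero sets of holomorphic functions.

Since $\|R\|\le1$, the rule $a\cdot y=a(R)y$ makes $Z$ an $\OO$-module, on which
each non-zero $a$ acts with dense range. By CH we may take the index set $A$ to
be an ordinal $\gamma$ with $\omega\le\gamma\le\omega_1$, whose finite elements
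form the subset $\zp$. For $\omega\le\alpha\le\gamma$ let $P_\alpha$ consist of
those $f\in P$ whose expansion \eqref{expand} involves only indices less than
$\alpha$. Then $P_\gamma=P$, the chain is continuous at limit ordinals, and
$P_\omega$ is free with basis $\{f_n\}$. For $\alpha<\gamma$, the quotient
$P_{\alpha+1}/P_\alpha$ embeds in $\MM$ by $f\mapsto m_\alpha$, and it is
countably generated by Lemma~\ref{minor}.

Fix $y\in Z\setminus\{0\}$ and define a homomorphism $G:P_\omega\to Z$ by
$Gf_n=y$ for all $n$. Extend $G$ to $P$ by transfinite induction, using
Lemma~\ref{ext} at successor steps. The restriction of $G$ to $H$ intertwines
$W$ and $R$. It is discontinuous because $f_n\to0$. \qed

\subsection{Maps into the bilateral shift}

Let $m$ be normalized Lebesgue measure on $\T$. Consider the following axiom.
\begin{itemize}
\item[{\bf(E)}] For every countable family of subsets of $\T$, the measure $m$
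extends to a countably additive measure whose domain contains this family.
\end{itemize}
Carlson \cite{ca} proved that if ZFC is consistent, then so is ZFC${}+{}$(E).

For $v\in L_2(\T)$ and $\lambda\in\T$, let $A_nv(\lambda)$ be the mean of $v$
over the arc of measure $1/n$ centred at $\lambda$. The function
$(v,\lambda)\mapsto A_nv(\lambda)$ is continuous, and $A_nv\to v$ almost
everywhere. The Cauchy--Schwarz inequality gives
\begin{equation}\label{mean}
|A_nv(\lambda)|\le\pi n^{-1/2}\|u\|\quad\text{if }v=(U-\lambda)u.
\end{equation}

\begin{proposition}\label{shift}
Assume {\rm(E)}. If $T$ is any operator on a Banach space $X$, then every linear
map $G:X\to L_2(\T)$ with $GT=UG$ is continuous.
\end{proposition}

\begin{proof}
The function $\Psi(v)=\int\min(1,|v|)\,dm$ is $1$-Lipschitz on $L_2(\T)$. For an
entire function $\varphi(z)=\sum a_kz^k$ with values in $X$, put
$$
v_t=G\varphi(t),\qquad \Phi(t)=\Psi(v_t),\qquad t\in\T.
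$$
We first show that $\Phi$ has a point of continuity.

For $s\in\T$ let $y_s=G\sum_ks^kT^ka_k$. The identity
$$
\sum_{k\geq0}s^kT^ka_k-\varphi(t)=(sT-t)\sum_{k\ge1}\sum_{j<k}t^{k-1-j}(sT)^ja_k
$$
shows that $y_s-v_t\in(U-t\bar s)L_2(\T)$ for all $s,t\in\T$. By \eqref{mean}
and Lebesgue's differentiation theorem, for \emph{every} $t\in\T$,
\begin{equation}\label{lim}
\lim_{n\to\infty}A_ny_s(t\bar s)=v_t(t\bar s)\quad
\text{for $m$-almost all }s.
\end{equation}
Apply (E) to the preimages under $s\mapsto y_s$ of a countable base of
$L_2(\T)$. We obtain an extension $\nu$ of $m$ for which this map is measurable.
Put
$$
\Phi_n(t)=\int_\T\min\bigl(1,|A_ny_s(t\bar s)|\bigr)\,d\nu(s).
$$
The integrand is bounded, $\nu$-measurable in $s$ and continuous in $t$, so
$\Phi_n$ is continuous. Since $\nu$ extends $m$, \eqref{lim} and dominated
convergence give $\Phi_n(t)\to\Phi(t)$ for every $t$. Thus $\Phi$ is a pointwise
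limit of continuous functions. By Baire's theorem it has a point of continuity.

Now suppose that $G$ is discontinuous. Take $w\in\Sep(G)\setminus\{0\}$ and put
$\varepsilon=\Psi(w)/3>0$. Choose distinct points $t_n\in\T$, $n\in\zp$, such
that both $\{t_{2n}\}$ and $\{t_{2n+1}\}$ are dense. Put $w_{2n}=0$,
$w_{2n+1}=w$ and
$$
p_n(z)=\prod_{j<n}\frac{z-t_j}{t_n-t_j},\qquad C_n=\max_{|z|\le n+1}|p_n(z)|.
$$
Define $u_n\in\Sep(G)$ recursively by $\sum_{j\le n}p_j(t_n)u_j=w_n$. By the
definition of $\Sep(G)$, there are $x_n\in X$ with
$$
\|x_n\|+\|Gx_n-u_n\|\le2^{-n-1}\varepsilon/C_n.
$$
The function $\varphi=\sum p_nx_n$ is entire, and
$\varphi(t_n)=\sum_{j\le n}p_j(t_n)x_j$. Hence
$\|G\varphi(t_n)-w_n\|\le\varepsilon$. For this $\varphi$ we get
$\Phi(t_{2n})\le\varepsilon$ and $\Phi(t_{2n+1})\ge2\varepsilon$ for all $n$. So
$\Phi$ has no point of continuity, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{indep}}

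The operator $U$ has no eigenvalues, and \eqref{mean} shows that
$\bigcap_{\lambda\in\T}(U-\lambda)L_2(\T)=\{0\}$. Hence $W\oplus U$ satisfies
(D3).

Since $U^*$ has no eigenvalues, the whole of $L_2(\T)$ is densely divisible. By
Theorem~\ref{ch}, under CH the operator $W\oplus U$ does not determine the
topology.

Assume (E) instead. Let $X_1$ be $H\oplus L_2(\T)$ with a complete norm making
$W\oplus U$ bounded, and let $G_1:X_1\to H$ and $G_2:X_1\to L_2(\T)$ be the
coordinate maps. The operator $W$ has no eigenvalues and no non-zero densely
divisible subspaces, so $\Sep(G_1)=\{0\}$ by Lemma~\ref{sep}. Thus $G_1$ is
continuous. The map $G_2$ is continuous by Proposition~\ref{shift}. The two
norms are therefore equivalent, and $W\oplus U$ determines the topology.

Both CH and (E) are consistent relative to ZFC, which completes the proof. \qed

\section{Concluding remarks}

{\bf 1.} The `if' part of Theorem~S(a) is Corollary~\ref{quasi} with $S=V$,
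$M=X$ and $N=C[0,1]$. For the `only if' part, let $T$ be similar to $V$, and take
$M$ and $N$ from Theorem~\ref{main}. Since $\overline{VY}=\overline{V^2Y}$ for
$Y=C[0,1]$, condition (C1) gives $TX\subseteq\overline{T^2X+M}$. Choose $k$ with
$\overline{T^kM}=\overline{T^{k+1}M}$. Then
$T^kM\subseteq\overline{T^{k+2}X}$, and so
$T^{k+1}X\subseteq\overline{T^{k+2}X}$.

\smallskip\noindent
{\bf 2.} Countability cannot be dropped from Theorem~\ref{main}. Take two
mutually singular atomless probability measures with the same compact support
$K\subseteq\C$, and the operators of multiplication by $z$ on their
$L_2$-spaces. Conditions (C1) and (C2) hold with $M=X$ and $N=Y$: for both
operators $\mu=0$, and $\kappa_\lambda$ equals $\ccc$ on $K$ and $0$ elsewhere.
But linear maps intertwining normal operators without eigenvalues are continuous
\cite[Section~5.4]{ln}, so these operators are not similar.

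\smallskip\noindent
{\bf 3.} Let $T$ be injective with $\bigcap_nT^nX=\{0\}$. An eigenvector would
lie in this intersection, so there is none. By the Mittag-Leffler theorem,
$\bigcap_nT^nZ$ is dense in any densely divisible subspace $Z$, so $Z=\{0\}$.
Hence (D1) holds. This answers \cite[Problem~1]{sh} affirmatively, even without
the closures.

Next let $T$ be multiplication by an element $a$ of a commutative semisimple
Banach algebra, and let $Z$ be densely divisible. Every character $\chi$
vanishes on $\overline{(a-\chi(a))Z}=Z$, so $Z=\{0\}$. Thus
Proposition~\ref{crit} also contains the theorem of Jarosz quoted as Theorem~J
in \cite{sh}, and is the common generalization requested there.

\smallskip\noindent
{\bf 4.} The space in Theorem~\ref{zfc} is not separable, and our separable
counterexample uses CH. Theorem~\ref{indep} shows that some extra axiom is
necessary for that particular operator. It does not exclude other separable
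examples. We also have no classification in the presence of eigenvalues. This
leaves two questions open.

\begin{problem}
Is it consistent with {\rm ZFC} that {\rm(D2)} and {\rm(D3)} are equivalent for
all operators on separable Banach spaces?
\end{problem}

\begin{problem}
Classify non-injective quasinilpotent operators up to similarity.
\end{problem}

\end{document}
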